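\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\title[Sums of two powers of matrices]{Sums of Two Powers of Matrices over Finite Fields: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kishore, Vasiu, and Zhan that every square matrix over $\F_q$ is a sum of two $k$th powers of split semisimple matrices if $q\ge (d-1)^4+6d$, where $d=\gcd(k,q-1)$. The passage from scalars to matrices consists of one use of the pigeonhole principle and a reordering of the basis of a companion matrix. A small variation shows that for $q\ge 4$ the conclusion holds if and only if every element of $\F_q$ is a sum of two $k$th powers.
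\end{abstract}

\maketitle

\section{Introduction}

The matrix Waring problem over a finite field $\F_q$ asks when every $n\times n$ matrix has the form $B^k+C^k$. Here $k$ and $n$ are positive integers and $q$ is a power of a prime $p$. A matrix is \emph{split semisimple} if it is diagonalizable over the ground field. With notation from \cite{KVZ24}, let
\[
d:=\gcd(k,q-1),\quad M_{n,q}:=M_n(\F_q),\quad \PP_{k,q}:=\{x^k\mid x\in\F_q\},
\]
\[
P^{ss}=P^{ss}_{k,n,q}:=\{B^k+C^k\mid B,C\in M_{n,q}\text{ are split semisimple}\}.
\]

Small \cite{Sma77} showed that two $k$th powers suffice for $n=1$ if $q>(k-1)^4$. After the work of Kishore \cite{Kis22}, Kishore and Singh \cite{KS25} showed that they suffice for all $n$ if $q$ is large in terms of $k$. Kishore, Vasiu, and Zhan obtained an explicit bound together with split semisimple roots \cite[Theorem 1.4]{KVZ24}. Our purpose is to give a simpler proof of their result.

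\begin{theorem}[Kishore--Vasiu--Zhan]\label{main}
If $q\ge (d-1)^4+6d$, then $P^{ss}=M_{n,q}$ for every $n\ge 1$. In particular, if $q\ge (k-1)^4+6k$, then every square matrix over $\F_q$ is a sum of two $k$th powers.
\end{theorem}

The proof in \cite{KVZ24} conjugates a cyclic matrix to one with a prescribed diagonal, splits it by one of two formulas according to the parity of its size, and computes the dimensions of the eigenspaces of the summands \cite[Lemma 4.1, Corollary 4.2, and Example 4.3]{KVZ24}. All but the last eigenvalue of each summand are chosen first. The last two must then solve a scalar equation while avoiding the earlier ones. This leads to two cases for the trace and to a count of solutions with forbidden values \cite[Corollary 2.10]{KVZ24}.

We choose the eigenvalues in the opposite order. By the pigeonhole principle, some $s\in\F_q$ is a sum of two elements of $\PP_{k,q}$ in four ways. The rational canonical form of $A-sI$ breaks a matrix $A$ into pieces that have three scalar diagonal blocks $sI$, $sI$, $t$. We accept \emph{any} expression of $t$ as a sum of two $k$th powers. It clashes with at most two expressions of $s$, and two others split the piece into a lower and an upper block triangular matrix, both split semisimple. There are no cases, and the only arithmetic input is Small's theorem, of which we include a short proof.

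Later papers obtain bounds that improve as $n$ grows. Breaz \cite{Bre25} shows that two $k$th powers suffice if $q\neq 2$ and $q^n>(k-1)^4$, which implies the second assertion of Theorem \ref{main}. Kishore and Mallick \cite{KM26} prove Larsen's conjecture that it is enough for $q^{n^2}$ to be large in terms of $k$, and Luo, Yang, and Cao \cite{LYC26} treat invertible roots. These proofs combine decompositions having prescribed characteristic polynomials with character sum estimates over extensions of $\F_q$, and they handle scalar matrices separately. They use summands with irreducible characteristic polynomials, so they do not give the first assertion of Theorem \ref{main}. Conversely, we do not recover their bounds.

With slightly more care our argument gives an exact criterion, valid for any set of at least three allowed eigenvalues.

\begin{theorem}\label{criterion}
Let $n\ge 1$ and let $S\subset\F_q$ with $|S|\ge 3$. The following are equivalent:

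(a) We have $S+S=\F_q$.

(b) Every matrix in $M_{n,q}$ is a sum of two split semisimple matrices whose eigenvalues lie in $S$.
\end{theorem}

\begin{corollary}\label{cor}
Let $q\ge 4$ and $n\ge 1$. Then $P^{ss}=M_{n,q}$ if and only if $\PP_{k,q}+\PP_{k,q}=\F_q$. In particular, $P^{ss}=M_{n,q}$ if $q>(d-1)^4$.
\end{corollary}

The hypotheses $|S|\ge 3$ and $q\ge 4$ cannot be dropped. For $q\in\{2,3\}$ the set $\PP_{2,q}=\{0,1\}$ satisfies (a), but some matrices in $M_{2,q}$ are not sums of two idempotents \cite[Lemmas 6.2 and 7.3]{KVZ24}. The choices $S=\F_q$ and $S=\F_q^\times$ recover \cite[Theorem 1.2 (b) and (c)]{KVZ24}; the case $S=\F_q$ is due to Botha \cite{Bot00}.

Several of our ingredients are borrowed. Sums of two diagonalizable matrices were studied in \cite{Bot00} and applied to the Waring problem in \cite{Kis22}. The alternation of odd and even basis vectors underlies \cite[Corollary 4.2]{KVZ24}, which is the construction closest to ours. Splitting a matrix into triangular parts is a classical device, used for instance in \cite[Corollary 2.7]{KVZ24}. What is new, as far as we know, is the pigeonhole choice of $s$, its combination with the three scalar blocks, and the resulting Theorem \ref{criterion}.

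Section \ref{S2} proves two known facts about powers. Section \ref{S3} gives the block form, and Section \ref{S4} deduces the results stated above.

\medskip
\noindent{\bf Additional notations.} We write $S+S:=\{b+c\mid b,c\in S\}$. For a given $S\subset\F_q$, a \emph{representation} of $s\in\F_q$ is an ordered pair $(b,c)\in S\times S$ with $b+c=s$. Two distinct representations of the same element differ in both coordinates. The letter $K$ denotes a field and $I$ an identity matrix, whose size may change from one block to another. Blocks of size $0$ are allowed.

\section{On powers of scalars and of block triangular matrices}\label{S2}

The first lemma is the theorem of \cite{Sma77}. The proof is the classical one by Jacobi sums (cf.\ \cite[Chapter 8]{IR90}), and a reader who accepts Small's theorem can skip it.

\begin{lemma}[Small]\label{small}
If $q>(d-1)^4$, then $\PP_{k,q}+\PP_{k,q}=\F_q$.
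\end{lemma}

\begin{proof}
As $0=0^k+0^k$, it suffices to consider $t\in\F_q^\times$. Let $X$ be the set of the $d-1$ nontrivial characters $\chi$ of $\F_q^\times$ with $\chi^k=1$, extended by $\chi(0):=0$. Each $x\in\F_q$ has exactly $1+\sum_{\chi\in X}\chi(x)$ $k$th roots in $\F_q$, and $\sum_x\chi(x)=0$ for $\chi\in X$. So the number of solutions of $y^k+z^k=t$ is
\[
q+\sum_{\chi,\psi\in X}\ \sum_{x\in\F_q}\chi(x)\psi(t-x).
\]
As $q>(d-1)^2\sqrt q$, it is enough to show that each inner sum has absolute value at most $\sqrt q$.

Fix $\chi,\psi\in X$ and put $J(u,v):=\sum_x\chi(x)\psi(v-ux)$ for $u,v\in\F_q$. Then
\[
\sum_{u,v}|J(u,v)|^2=\sum_{x,y}\chi(x)\overline{\chi(y)}\sum_{u,v}\psi(v-ux)\overline{\psi(v-uy)}=q(q-1)^2.
\]
Indeed, the last sum over $u,v$ equals $q(q-1)$ if $x=y$, and it vanishes if $x\ne y$, as then $(v-ux,v-uy)$ runs once through $\F_q^2$. For $uv\neq 0$, replacing $x$ by $vx/u$ gives $|J(u,v)|=|J(1,1)|$. Thus $(q-1)^2$ terms on the left are equal to $|J(1,t)|^2$, and so $|J(1,t)|\le\sqrt q$.
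\end{proof}

\begin{lemma}\label{triangular}
Let $M\in M_n(K)$ be block triangular with diagonal blocks $\lambda_1I,\ldots,\lambda_rI$, where $\lambda_1,\ldots,\lambda_r\in K$ are distinct. Then $M$ is split semisimple. If each $\lambda_i$ is a $k$th power in $K$, then $M$ is the $k$th power of a split semisimple matrix.
\end{lemma}

\begin{proof}
By transposing, we can assume that $M$ is upper block triangular. Let $V_i$ be the span of the basis vectors of the first $i$ blocks, with $V_0=0$. As $(M-\lambda_iI)V_i\subset V_{i-1}$, the polynomial $\prod_i(x-\lambda_i)$ annihilates $M$. Its roots are simple, so $M$ is split semisimple. For the last assertion, take $k$th roots of the entries of a diagonal form of $M$.
\end{proof}

\section{Diagonal blocks in conjugacy classes}\label{S3}

We use the rational canonical form: every square matrix over a field is similar to a direct sum of companion matrices \cite[Chapter XIV, Section 2]{Lan02}.

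\begin{lemma}\label{blocks}
Let $s\in K$. Every $A\in M_n(K)$ is similar to a direct sum of block matrices of the form
\begin{equation}\label{EQ1}
\begin{pmatrix} sI&*&*\\ *&sI&*\\ *&0&t\end{pmatrix},
\end{equation}
where $t\in K$ is a $1\times 1$ block that depends on the summand.
\end{lemma}

\begin{proof}
We can assume that $N:=A-sI$ is a companion matrix. So there is a basis $v_0,\ldots,v_{n-1}$ with $Nv_i=v_{i-1}$ for $i\ge 1$. List it in three groups:
\[
v_1,v_3,v_5,\ldots;\qquad v_2,v_4,v_6,\ldots;\qquad v_0.
\]
Then $N$ sends each vector of the first group to a vector of another group, and each vector of the second group to a vector of the first. Hence $A=sI+N$ has the form (\ref{EQ1}) in this basis.
\end{proof}

\section{Proofs of the main theorems}\label{S4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S:=\PP_{k,q}$; so $|S|=1+(q-1)/d\ge q/d$. We have $q>3d^2$, because
\[
(d-1)^4+6d-3d^2=\bigl((d-1)^2-\tfrac32\bigr)^2+\tfrac34>0.
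\]
Hence $|S|^2>3q$, and some $s\in\F_q$ has at least four representations.

Being a sum of two $k$th powers of split semisimple matrices is preserved by similarity and by direct sums. So by Lemma \ref{blocks} it suffices to treat a matrix $A$ of the form (\ref{EQ1}) for this $s$.

By Lemma \ref{small}, $t$ has a representation $(b_3,c_3)$. At most one representation of $s$ has first coordinate $b_3$, and at most one has second coordinate $c_3$. Let $(b_1,c_1)$ and $(b_2,c_2)$ be two of the others. Then $b_1,b_2,b_3$ are distinct $k$th powers, and so are $c_1,c_2,c_3$. Write
\begin{equation}\label{EQ2}
A=L+U=\begin{pmatrix} b_1I&0&0\\ *&b_2I&0\\ *&0&b_3\end{pmatrix}
+\begin{pmatrix} c_1I&*&*\\ 0&c_2I&*\\ 0&0&c_3\end{pmatrix},
\end{equation}
where the starred blocks are those of $A$. By Lemma \ref{triangular}, both $L$ and $U$ are $k$th powers of split semisimple matrices. This proves the first assertion, and the second follows as $d\le k$.
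\end{proof}

\begin{example}
For $(k,q)=(2,13)$ we have $S=\{0,\pm1,\pm3,\pm4\}$, and $s=0$ has the representations $(1,-1)$, $(3,-3)$, $(-1,1)$, and $(-3,3)$. If $t=-2$, the representation $(1,-3)$ of $t$ rules out the first two. The last two split a companion matrix of size $4$ and trace $-2$, written in the basis $v_1,v_3;v_2;v_0$, into two squares:
\[
\begin{pmatrix}0&0&1&x\\0&0&0&y\\0&1&0&z\\1&0&0&-2\end{pmatrix}
=\begin{pmatrix}-1&0&0&0\\0&-1&0&0\\0&1&-3&0\\1&0&0&1\end{pmatrix}
+\begin{pmatrix}1&0&1&x\\0&1&0&y\\0&0&3&z\\0&0&0&-3\end{pmatrix}.
\]
\end{example}

\begin{remark}
The count that we have avoided is a delicate point of the original proof. There one needs a solution of $\beta^d+\gamma^d=b$ with $\beta\ne0$ and $\gamma^d\notin\{0,1\}$. This excludes $d+1$ values of $\gamma$, whereas \cite[Corollary 2.10]{KVZ24} is applied with two excluded values of $\gamma$. The proof above shows that the bound stated there is nevertheless correct.
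\end{remark}

The zero block in (\ref{EQ1}) has played no role so far. Using it, we can manage with three representations of $s$.

\begin{proof}[Proof of Theorem \ref{criterion}]
(b)$\Rightarrow$(a): For $a\in\F_q$, write $aI=B+C$ as in (b). If $b$ is an eigenvalue of $B$, then $a-b$ is an eigenvalue of $C$. So $a\in S+S$.

(a)$\Rightarrow$(b): We first find an element $s$ with at least three representations. If $p=2$, take $s=0$. If $p$ is odd, we count differences, as in the usual bound for Sidon sets. With $r:=|S|\ge 3$, condition (a) gives
\[
q\le r(r+1)/2\le r(r-1).
\]
So there are distinct pairs $(a,b),(a',b')\in S\times S$ with $a-b=a'-b'\ne 0$. Put $s:=a+b'=a'+b$. The sets $\{a,b'\}$ and $\{a',b\}$ are disjoint. They are not both singletons, as otherwise $2a=2b$. So their union has at least three elements, and each of them is the first coordinate of a representation of $s$.

By Lemma \ref{blocks} it again suffices to treat $A$ of the form (\ref{EQ1}). Let $(b_3,c_3)$ be a representation of $t$. Choose two representations $(b_1,c_1)$ and $(b_2,c_2)$ of $s$ with second coordinates different from $c_3$, numbered so that $b_1\ne b_3$. Write $A=L+U$ as in (\ref{EQ2}). Lemma \ref{triangular} applies to $U$, and it applies to $L$ if $b_2\neq b_3$. If $b_2=b_3$, then the last two diagonal blocks of $L$ merge into a single scalar block, and the lemma applies with the two scalars $b_1,b_2$. Thus $L$ and $U$ are split semisimple with eigenvalues in $S$.
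\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $S:=\PP_{k,q}$. The $k$th powers of split semisimple matrices are exactly the split semisimple matrices with eigenvalues in $S$, so $P^{ss}=M_{n,q}$ is statement (b) of Theorem \ref{criterion}. The proof of (b)$\Rightarrow$(a) did not use that $|S|\ge 3$. Conversely, (a) and $q\ge 4$ force $|S|\ge 3$, so (b) holds. The last assertion follows from Lemma \ref{small}.
\end{proof}

\end{document}
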